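# Art Galleries in the Real Hierarchy

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that it is ∀∃ℝ-complete to decide whether $k$ guards suffice for every simple polygon whose vertices lie in given unit disks. The same holds for a precise polygon in which an adversary places some of the guards. In contrast, guarding with imprecise guards lies in ∃ℝ. This determines which of three art gallery problems proposed by Dobbins, Kleist, Miltzow and Rzążewski reach the second level of the real hierarchy. We also obtain a complete art gallery game for every level. The main tool is a way of computing to doubly exponential precision with parts that have all been perturbed by an adversary.

**Keywords:** theory of the reals, real hierarchy, art gallery problem, imprecision, computational complexity.

**MSC Classification:** 68Q17, 68U05, 14P10

## 1 Introduction

Few problems are known to be complete for the second level of the theory of the reals. They include surjectivity of rational maps [3], the Hausdorff distance of semialgebraic sets [7], the compact escape problem [4], and a non-planar version of area universality [6]. Schaefer and Štefankovič [13] proved that the classes defined by these problems coincide, up to complementation, and that all levels $\Sigma_\ell\mathbb R$ and $\Pi_\ell\mathbb R$ of the *real hierarchy* are robust. They asked for natural complete problems, and pointed to three mechanisms suggested by Dobbins, Kleist, Miltzow and Rzążewski [6] for lifting a problem to the second level: imprecision, universal extension, and robustness.

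The test case for all three is the art gallery problem, which is ∃ℝ-complete by a theorem of Abrahamsen, Adamaszek and Miltzow [1]. The three resulting questions are still listed as open in [8]. We show that the first two mechanisms lift the art gallery problem to the second level, while the third leaves it in ∃ℝ.

Section 2 turns a ∀∃-sentence into a system of inequalities that tolerates faults, and Section 3 turns the system into a polygon. The hardness proofs are completed in Section 4.

### Adding a Quantifier to the Gallery

A guard *sees* a point of a closed simple polygon if the segment between them lies in the polygon. Guards *cover* a set if every point of the set is seen by one of them. Inputs are rational and written in binary, and disks are closed unless we say otherwise.

An *imprecise polygon* is a cyclic sequence of unit disks. A *realization* picks one vertex from each disk.

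**Theorem 1.1 (Imprecision).** *Deciding whether every simple realization of an imprecise polygon can be covered by $k$ guards is ∀∃ℝ-complete. It remains hard if all realizations are simple.*

**Theorem 1.2 (Universal extension).** *Given a simple polygon, unit disks inside it, and a number $k$, it is ∀∃ℝ-complete to decide whether every choice of one guard per disk can be extended to a cover by $k$ further guards.*

**Theorem 1.3 (Robustness).** *Deciding whether a simple polygon contains $k$ unit disks such that every choice of one guard per disk covers the polygon lies in ∃ℝ.*

So the third problem is not ∃∀ℝ-complete unless ∃∀ℝ = ∃ℝ.

In the *$\ell$-round gallery game* we are given a simple polygon and open disks inside it, each assigned to one of $\ell$ rounds. Two players alternate rounds, placing one guard in each disk of the current round. The player who moves last wins if the polygon is covered.

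**Theorem 1.4.** *Deciding whether the last player wins the $\ell$-round gallery game is $\Sigma_\ell\mathbb R$-complete for odd $\ell$, and $\Pi_\ell\mathbb R$-complete for even $\ell$.*

### Why Imprecision Is Different

The truth of a sentence can depend on doubly exponentially small quantities. In Theorem 1.1 the adversary may move *every* vertex by an amount that is only singly exponentially small compared to the polygon. No gadget can be trusted to the precision we need.

We place each disk so that the intended vertex lies on its boundary, at the point that is worst for the guards. Moving the vertex by $\eta$ then gives the guards slack of order $\eta^2$. It also distorts a signal of size $a$ by an amount of order $\eta a$. The move is harmless if $a\ll\eta$, and negligible if $a\gg\eta$. So each gadget can be spoiled at only one scale. We offer the guards more scales than there are gadgets in the critical part of the computation, and they pick one that has not been spoiled.

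### A Word on Membership

Each level of the real hierarchy is the Boolean part of the corresponding constant-free Blum–Shub–Smale class [3, 13]. For membership it is therefore enough to check the quantified objects using polynomially many arithmetic operations and comparisons. In that model, quantifier elimination takes polynomial time if the degree and the number of variables are fixed [2, Chapter 14].

A triangulation gives a quantifier-free description of a polygon, so "$g$ sees $p$" needs one quantified variable. To test a cover, we eliminate that variable for each guard separately, and then decide a sentence in the two coordinates of $p$. This proves membership in Theorems 1.1, 1.2 and 1.4.

*Proof of Theorem 1.3.* The guards are chosen independently. Hence some choice leaves $p$ unseen if and only if every disk contains a point that does not see $p$. So disks $D_1,\dots,D_k$ in $\mathcal P$ form a solution exactly if
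$$(\forall p\in\mathcal P)\ \bigvee_{i=1}^k\ (\forall g\in D_i)\ g\text{ sees }p .$$
We can assume that $k$ is at most polynomial only if it is written in unary, and we adopt that convention for numbers of guards. Guess the centers, eliminate the quantifiers in each disjunct, and decide the remaining sentence. ∎

### Earlier Work

Our gadgets descend from earlier ones. Nooks were introduced in [1]. Copying a value along parallel lines is due to Stade and Tucker-Foltz [15], and our adder follows Stade's use of an auxiliary guard [14]. Computing with tiny values, where only low-order terms matter, is central to work of Miltzow and Schmiermann [11]. All these constructions use precise coordinates.

Das, Filtser, Katz and Mitchell [5] approximate a different notion of robust guarding. Geometric games with unboundedly many real moves are studied in [10]. Recent preprints place ∃∀ℝ [12], and every fixed level of the real hierarchy [9], in the counting hierarchy. We do not use those results.

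## 2 Computing with Faulty Parts

### 2.1 A Normal Form

We need three results from the corrected arXiv version of [13]. In the first two, $f$ has degree at most $4$.

- **(A)** Deciding $(\forall x\in[-1,1]^n)(\exists y\in[-1,1]^m)\ f=0$ is ∀∃ℝ-complete (Proposition 2.18).
- **(B)** Deciding sentences with matrix $f=0$ and $\ell$ quantifier blocks over $(-1,1)$, the last one existential, is $\Sigma_\ell\mathbb R$-complete for odd $\ell$ and $\Pi_\ell\mathbb R$-complete for even $\ell$ (Proposition 2.12).
- **(C)** A true sentence $(\exists x\in[-1,1]^n)(\forall y\in[-1,1]^m)\ g>0$, with $g$ an integer polynomial, remains true with the matrix $g\ge 2^{-2^L}$, where $L$ is a fixed polynomial in its length (Lemma 2.17).

A *diagonal system* is a list of integer forms $f_j(z_0,\dots,z_N)$, each of which is linear or a linear combination of the squares $z_i^2$.

An equation $f=0$ can be rewritten as a diagonal system with $z_0=1$. Introduce a variable for each partial product of each monomial, so that $f$ becomes linear. Then replace each product $c=ab$ with
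$$2d=a+b,\qquad 2e=z_0+c,\qquad 4d^2-a^2-b^2=4e^2-z_0^2-c^2 .$$
The new variables lie in $[-1,1]$ if the old ones do.

We let $C\geq4$ be an integer such that the absolute values of the coefficients of each $f_j$ sum to at most $C-1$.

**Lemma 2.1.** *It is ∀∃ℝ-hard to decide*
$$\Phi=(\forall x\in[-1,1]^n)(\exists y\in[-1,1]^{N-n})\ \bigwedge_j f_j(1,x,y)=0$$
*for diagonal systems. Moreover, we can compute a polynomially bounded $L\ge1$ with the following property, where $\varepsilon=2^{-2^L}$. If $\Phi$ is false, there is an $x^*\in[-1,1]^n$ for which no $z$ satisfies*
$$|z_0-1|\le\varepsilon,\quad |z_i-x_i^*|\le\varepsilon\ \ (1\le i\le n),\quad \max_i|z_i|\le1+\varepsilon,\quad \max_j|f_j(z)|\le\varepsilon .$$

*Proof.* Hardness follows from (A). Any such $z$ is within $\varepsilon$, in each coordinate, of a point $(1,x^*,y)$ of the cube. At that point $|f_j|\le(3C+1)\varepsilon$. Now apply (C) to $\sum_jf_j^2$ and increase $L$. ∎

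### 2.2 Programs

The only nonlinear function our polygons compute is
$$q(v)=\frac{v^2}{1+v}.$$
A *sum* is a nonzero expression $p=\sum_i(\alpha_iv_i+\beta_iq(v_i))$ with integer coefficients. We write $|p|$ for the number of variables in it.

A *program* is a list of constraints of the forms
$$p\ge b\qquad\text{and}\qquad p\ge b\ \vee\ s\ge0 .$$
Here $s$ is a variable, called the *switch*. The *threshold* $b$ is one of $0,\pm\theta,\pm2\theta$, for a parameter $\theta>0$, or it is $\pm u$ for an *input* $u$. Each input occurs exactly twice, once with each sign.

We describe the faults of a constraint by a finite set $H\subseteq[0,\infty)$. An assignment satisfies the constraint *safely* if $s\ge\theta$, or if
$$p\ \ge\ b+\frac a{10}\max\{h\in H\cup\{0\}:h\le a\}\tag{1}$$
for some $a\le\sqrt\theta$ that bounds the absolute values of the variables in $p$. A margin $p-b\ge a^2/10$ is always safe.

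We call a program

- *tolerant* if, for all real inputs and all choices of fault sets with $|H|\le72|p|$, some assignment with values in $[-\sqrt\theta,\sqrt\theta]$ safely satisfies all constraints;
- *$\theta_0$-refutable* if, for some inputs in $[-\theta^4,\theta^4]$, no assignment with values in $[-\theta_0,\theta_0]$ satisfies the constraints, even after each threshold $\pm u$ is lowered by $|u|^{3/2}$.

### 2.3 Finding a Quiet Scale

**Proposition 2.2.** *From $\Phi$ as in Lemma 2.1 we can compute, in polynomial time, a program and a rational $\theta_0>0$ such that, for every $\theta\in(0,\theta_0]$, the program is tolerant if $\Phi$ is true and $\theta_0$-refutable if $\Phi$ is false.*

*Proof.* Write $w\approx v^2$ for the pair of constraints $2q(v)-w\ge0$ and $2w-q(v)\ge0$. For $|v|\le1/10$ they imply $v^2/3\le w\le4v^2$, and $w=v^2$ satisfies both with margin at least $v^2/2$. The program has three parts.

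The *core* has variables $z_0,\dots,z_N,\tau',\tau$ and constraints
$$Cq(z_0)\pm f_j(z)\ge0,\qquad Cq(z_0)+z_0\pm z_i\ge0,\qquad \tau'\approx z_0^2,\qquad\tau\approx\tau'^2,\tag{2}$$
for all linear $f_j$ and all $i\ge1$. For each quadratic $f_j$ it has
$$\tau\pm\hat f_j(z)\ge0,\tag{3}$$
where $\hat f_j$ results from replacing each $z_i^2$ with $q(z_i)$. Let $M=72\sum|p|$, summing over the constraints in (3) only.

The *ruler* has variables $t_0,\dots,t_{L+4M+2}$ and constraints
$$2t_0\ge\theta,\qquad -t_0\ge-2\theta,\qquad t_{j+1}\approx t_j^2.\tag{4}$$
For $0\le c\le M$ write $\overline t_c=t_{L+4c}$ and $\underline t_c=t_{L+4c+2}$.

Finally, there are *channels* $c=0,\dots,M$. Channel $c$ has inputs $u_{c,0},\dots,u_{c,n}$ and a variable $e_c$. For each $0\le i\le n$ and each $\sigma=\pm1$, it has two new switches $s,s'$ and constraints
$$Cq(z_0)+\sigma z_i\ge\sigma u_{c,i}\ \vee\ s\ge0,\tag{5}$$
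$$D_{c,i}^\sigma\ge0\ \vee\ s'\ge0,\tag{6}$$
$$e_c-s-s'\ge0,\tag{7}$$
where
$$D^+_{c,0}=2z_0-\overline t_c,\qquad D^-_{c,0}=2\underline t_c-z_0,\qquad D^\sigma_{c,i}=Cq(z_0)+\sigma z_i-z_0\quad(i\ge1).$$
Constraint (5) copies an input into the core. Constraint (6) offers an alternative when the input is out of range. One more constraint forces some channel to be used:
$$-\sum_ce_c\ge\theta.\tag{8}$$
Let $\theta_0=\min\{1/(100C),(3M+4)^{-2}\}$.

**Case 1: $\Phi$ is true.** Fix inputs and fault sets. Let $t_j=\theta^{2^j}$, which satisfies (4) safely. Let $\delta_c$ be the point of $[\underline t_c,\overline t_c]$ closest to $u_{c,0}$.

The interval $(\delta_c^3,2\delta_c]$ lies in $(\overline t_c^{\,12},2\overline t_c]$, and $\overline t_{c+1}=\overline t_c^{\,16}$. These $M+1$ intervals are therefore disjoint. The fault sets of (3) have at most $M$ elements in total, so they all miss one of the intervals. Fix its index $c$ and put $\delta=\delta_c$.

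For $1\le i\le n$, let $x_i$ be the point of $[-1,1]$ closest to $u_{c,i}/\delta$. Since $\Phi$ is true, the cube contains a common zero $\omega=(1,x,y)$ of the $f_j$. Let $z_i$ solve $z_i=\delta\omega_i\sqrt{1+z_i}$. Then
$$q(z_i)=\delta^2\omega_i^2\qquad\text{and}\qquad|z_i-\delta\omega_i|\le\delta^2.$$
Put $\tau'=\delta^2$ and $\tau=\delta^4$.

With $a=2\delta$, a margin of $\delta^2$ is safe. This accounts for (2), except for $\tau\approx\tau'^2$, where we use $a=\delta^2$. The margin in (3) is exactly $\delta^4$. By the choice of $c$, condition (1) with $a=2\delta$ asks for at most $(2\delta/10)\delta^3$, so (3) is safe as well.

Next consider a pair $(i,\sigma)$ in channel $c$. If $\sigma\delta\omega_i\ge\sigma u_{c,i}$, the first inequality of (5) has margin at least $\delta^2$. Otherwise the input was out of range, and one of the following holds:

- $i\ge1$ and $\sigma\omega_i=1$;
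- $i=0$, $\sigma=1$ and $\delta=\overline t_c$;
- $i=0$, $\sigma=-1$ and $\delta=\underline t_c$.

In each case $D^\sigma_{c,i}\ge\delta^2$, and its variables are bounded by $2\delta$. So one of (5) and (6) is safe without its switch. Give that switch the value $-(3M+4)\theta$. Give all remaining switches, in all channels, the value $\theta$.

Finally, let $e_c=-(3M+2)\theta$, and $e_{c'}=3\theta$ for $c'\ne c$. Then (7) and (8) have margin $\theta$, which is safe with $a=\sqrt\theta$.

**Case 2: $\Phi$ is false.** Take $x^*$ from Lemma 2.1. With $E_c=2^{L+4c}$ and $\lambda_c=\theta^{2E_c}$, choose the inputs $u_{c,0}=\lambda_c$ and $u_{c,i}=\lambda_cx_i^*$. Suppose an assignment in $[-\theta_0,\theta_0]$ satisfies the program with lowered thresholds.

By (8), some $e_c$ is negative. By (7), for every $(i,\sigma)$ in that channel the first inequality of (5) or of (6) holds. Write $\lambda=\lambda_c$ and $E=E_c$. Induction on (4) gives
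$$\overline t_c\ge3(\theta/6)^{E}\ge3\lambda,\qquad \underline t_c\le(8\theta)^{4E}/4\le\lambda/4 .$$
So for $i=0$, whichever alternatives hold,
$$|z_0-\lambda|\le Cq(z_0)+\lambda^{3/2}.$$
Since $Cq(z_0)\le|z_0|/50$, we get $|z_0|\le2\lambda$. Hence $Cq(z_0)\le8C\lambda^2\le\lambda^{3/2}$ and $|z_0-\lambda|\le2\lambda^{3/2}$.

For $1\le i\le n$, both alternatives imply $\sigma z_i\ge\sigma\lambda x_i^*-3\lambda^{3/2}$, so $|z_i-\lambda x_i^*|\le3\lambda^{3/2}$.

By (2), all $|z_i|$ are at most $\lambda+3\lambda^{3/2}$, the linear forms satisfy $|f_j(z)|\le\lambda^{3/2}$, and $\tau\le1024\lambda^4$. As $|q(z_i)-z_i^2|\le16\lambda^3$, constraint (3) gives
$$|f_j(z)|\le1024\lambda^4+16C\lambda^3\le\lambda^{5/2}$$
for the quadratic forms. Since $3\sqrt\lambda\le\varepsilon$, the point $z/\lambda$ contradicts Lemma 2.1. ∎

## 3 Building the Gallery

Every guard in our polygon has an intended position, its *home*. Each variable of the program has its own guard, whose height encodes its *value*. We prove two statements, one for precise and one for imprecise vertices.

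**Proposition 3.1.** *Given a program without inputs and a rational $\theta_0>0$, we can compute in polynomial time a simple polygon, $k$ homes, and positive rationals $\theta\le\theta_0$ and $\rho\ge\sqrt\theta$ with the following properties.*

1. *The disks of radius $\rho$ about the homes are disjoint and lie in the polygon. On its disk, the value of a variable guard is a Möbius function of its height with rational coefficients. It vanishes at home and has derivative between $\theta^{1/4}$ and $\theta^{-1/4}$.*
2. *Every cover by $k$ guards has one guard in each disk. Its values lie in $[-\theta_0,\theta_0]$ and satisfy the program.*
3. *Suppose the variable guards have values and horizontal displacements in $[-\sqrt\theta,\sqrt\theta]$, and the values satisfy the program. Then the other guards can be placed in their disks to form a cover.*

**Proposition 3.2.** *Given a program and a rational $\theta_0>0$, we can compute in polynomial time a number $k$, a positive rational $\theta\le\theta_0$, and a cyclic sequence of disks of radius $\theta^2$, all of whose realizations are simple. If the program is tolerant, $k$ guards suffice for every realization. If it is $\theta_0$-refutable, some realization needs more than $k$ guards.*

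### 3.1 Pockets and Nooks

The polygon consists of a *room* $[-W,W]\times[0,1]$ and small convex *notches*. Each notch is attached to a wall along a segment $PQ$, its *mouth*. A guard in the room sees a point inside a notch exactly if the segment between them meets the mouth.

Each notch has an *apex* $Z$ outside the room. Its *cone* is bounded by the rays from $Z$ through $P$ and $Q$. The guards that see $Z$ are those in the cone.

A *pocket* is a triangle $PZQ$. It is covered exactly if some guard lies in its cone. For a guard $g$ whose home lies on the line $ZP$, we define the *score* as the signed area of $ZPg$, positive on the side of the cone. The definition for the line $ZQ$ is the same.

A *nook* is a parallelogram $PABQ$ on the top or bottom wall, with $P$ left of $Q$ and $Z$ the midpoint of $AB$. It serves two guards $g$ and $g'$ with homes on the lines $ZP$ and $ZQ$. No other home lies in its cone. Let the lines $gP$ and $g'Q$ meet $AB$ in $T$ and $T'$. The *score* of the nook is the $x$-coordinate of $T'$ minus that of $T$.

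**Lemma 3.3.** *If all guards and vertices are sufficiently close to their intended positions, a nook is covered if and only if its score is non-negative.*

*Proof.* In the intended position, the ray from $g$ through $Q$ meets the line $AB$ more than $|PQ|$ to the right of $Z$, so it passes strictly to the right of $B$. Hence $g$ sees exactly the part of the nook on or to the right of $PT$. Likewise, $g'$ sees the part on or to the left of $QT'$. These parts cover the nook if the score is non-negative. Otherwise they miss the points between $T'$ and $T$. Those points are close to $Z$, so no other guard sees them. ∎

We measure slopes as $dx/dy$. Suppose a guard with home $(x_0,y_0)$ stands at $(x,y)=(x_0+\xi,y_0+\zeta)$. For $w\in\{0,1\}$, let $P$ be the point where the line of slope $m$ through the home meets the wall at height $w$. The *reading* of the guard through $P$ is
$$R_{w,m}=\frac{\xi-m\zeta}{|w-y|}.$$
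It depends only on the line from the guard to $P$. If the side $AB$ of a nook lies at distance $d$ from the wall, similar triangles show that $T$ is displaced from $Z$ by $-dR_{w,m}$.

With precise vertices, then, **a nook is covered exactly if the reading through its left corner is at least the reading through its right corner.**

### 3.2 Adders, Wires and Terminals

A *signal* is a multiple $cR$ of a reading, with $c\ne0$ rational. Its *sign* is the sign of $c$.

**Variables.** The value of a variable guard is
$$v=\frac{\zeta}{y_0(1-y)},\qquad\text{so that}\qquad\frac v{1+v}=\frac{\zeta}{(1-y_0)y}.$$
For any two slopes $m\neq m'$,
$$\frac{\zeta}{|w-y|}=\frac{R_{w,m}-R_{w,m'}}{m'-m}.$$
Since $q(v)=v-v/(1+v)$, every sum $p$ is a sum of at most $4|p|$ signals of variable guards. Both signs occur among these signals, and we may choose their slopes freely.

**Adders.** An *adder* is a guard of which we use the three readings $R_m=R_{1,m}$ with $m\in\{0,\pm3/4\}$. They satisfy $R_{3/4}+R_{-3/4}=2R_0$. For a sign $\sigma$, let $(S_1,S_2,S_3)$ be one of
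$$(\sigma R_{3/4},\ \sigma R_{-3/4},\ 2\sigma R_0),\qquad(2\sigma R_0,\ -\sigma R_{-3/4},\ \sigma R_{3/4}).$$
Then $S_3=S_1+S_2$. The signs of $S_1$ and $S_2$ can be prescribed, and $S_3$ has the sign of $S_1$. Near the home, $S_1$ and $S_2$ are coordinates for the position of the adder.

**Wires.** Let $S=cR$ be a signal read on wall $w$, and let $S'=c'R'$ be a signal of an adder with the same sign $\sigma$. A *wire* enforces $S'\le S$.

It uses four new guards $g_1,\dots,g_4$, called *relays*, with home heights $y_1,\dots,y_4$. Five nooks link the guard of $S$ to $g_1$, each relay to the next, and $g_4$ to the adder. They lie on the walls $w,0,1,0,1$, in that order. Each nook says that $\sigma$ times the later reading is at most $\sigma$ times the earlier one.

A relay has an incoming and an outgoing sight line, with distinct slopes $m^{\rm in}$ and $m^{\rm out}$. Let these lines cross the relay's home height at horizontal displacements $\xi^{\rm in}$ and $\xi^{\rm out}$. Then
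$$\xi^{\rm in}-\xi^{\rm out}=(m^{\rm out}-m^{\rm in})\zeta .$$
We give the relay a pocket on the right wall with one horizontal edge at its home height. The pocket forces $\zeta\ge0$ or $\zeta\le0$, and we choose the side that gives $\sigma\xi^{\rm out}\le\sigma\xi^{\rm in}$.

The reading of $g_i$ on wall $w'$ is the corresponding displacement divided by $|w'-y_i|$. Chaining the nine inequalities yields
$$\sigma R'\le\gamma\,\sigma R,\qquad \gamma=\frac{|w-y_1|}{y_1}\cdot\frac{\varphi(y_2)\varphi(y_4)}{\varphi(y_3)},\qquad\varphi(y)=\frac y{1-y}.\tag{9}$$
Equality holds if all nine are tight. We choose the heights so that $\gamma=c/c'$.

**Terminals.** For a constraint $p\ge b$, we add the signals of $p$ one at a time, using wires and adders. By choosing the first signal we can prescribe the sign $\sigma$ of the total. Take $\sigma=-1$ if $b=-u$ for an input $u$, and $\sigma=1$ otherwise.

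The total enters a last wire, designed as if its target were $\sigma R'$. We replace the fifth nook of this wire with a *terminal pocket* on the top wall. Its apex is $Z=P+d(3\sigma/4,1)$, the home of $g_4$ lies on the line $ZP$, and $Q$ lies in direction $\sigma$ from $P$. The outgoing sight line of $g_4$ is its line to $Z$.

We call these adders and wires the *circuit* of $p$. Its *output* is $\sigma\xi^{\rm out}_4/(1-y_4)$. If all its nooks and relay pockets are covered, the output is at most $p$.

Suppose $P$ is moved so that the line $ZP$ meets the wall at horizontal displacement $t$. By similar triangles, $g_4$ then sees $Z$ exactly if
$$\text{output}\ \ge\ \sigma\Lambda t,\qquad\text{where }\Lambda=\frac1d+\frac1{1-y_4}.\tag{10}$$
We choose the depths $d$ so that $\Lambda\ge1$ is the same for all terminal pockets. For a constant threshold $b$, we move $P$ along the wall by $b/\Lambda$.

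The two pockets with thresholds $u$ and $-u$ share their corner $P$, which we call the *input vertex* of $u$. One pocket lies to its right and the other to its left. Moving the input vertex along the wall by $u/\Lambda$ produces both thresholds.

If the constraint has a switch $s$, we build a second circuit, for the sum $s$ and with sign $-\sigma$. It ends in the same terminal pocket, with the home of its last relay on the line $ZQ$. That relay sees $Z$ exactly if its output is non-negative.

The circuit of $p$ has fewer than $8|p|$ wires, each with nine notches. So it has at most $72|p|$ notches.

### 3.3 Fixing the Coordinates

Call a line *Pythagorean* if it has a rational unit normal. Such directions are dense and can be approximated efficiently. They include the horizontal direction and the slopes $0,\pm3/4$.

We first assign to each notch an *axis*, a line through the homes it serves. We require that the axis contains no other home, and that different axes meet their walls in different points, their *feet*. The only exception is the common foot of two pockets sharing an input vertex. We choose, in this order:

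1. the axes of the terminal pockets;
2. the homes of the adders and variable guards, with a Pythagorean axis for each of their signals;
3. for each wire, the homes of $g_1$ and $g_4$ on the axes at its two ends;
4. the heights $y_2,y_3$, subject to (9), and then the $x$-coordinates of $g_2,g_3$.

We keep the heights of all homes distinct. In step 3 we also avoid the choice for which (9) would force $y_2=y_3$. Each choice has to avoid only polynomially many points or lines, so rationals of polynomial length suffice. We then take $W$ large enough for the room to contain all homes and all feet on the top and bottom walls.

Next we open each axis into a thin cone.

- **A nook between a relay and an adder or variable guard.** Shift the relay's home slightly off the axis, horizontally, to the side on which its corner should lie. Choose $Z$ on the axis, just beyond the wall, so that its line to the relay is Pythagorean.
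- **A terminal pocket.** Shift the last relay of the switch circuit, if there is one, slightly in direction $\sigma$. Together with $Z$ it determines $Q$. Without a switch, take any $Q$ that gives a thin cone. A large $\Lambda$ makes these pockets small.
- **A nook between two relays.** After all shifts, choose Pythagorean lines through the two homes that meet just beyond the foot. The side of the axis on which they meet decides which guard gets the left corner.
- **A relay pocket.** Take a small triangle with one edge on the axis and a thin cone.

Horizontal shifts do not affect (9). If the shifts and notches are small enough, the notches are disjoint apart from input vertices, and no cone contains an unintended home. These are strict inequalities of bounded degree in the coordinates, so exponentially small choices suffice.

For the same reason we can compute a radius $\rho$, of polynomial length, such that the following hold whenever all guards and vertices move by at most $\rho$:

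- the polygon is simple, the notches are convex, and every guard sees the entire room;
- every notch is covered exactly if one of its scores is non-negative;
- the sign of $m^{\rm out}-m^{\rm in}$ at each relay is unchanged;
- all values lie in $[-\theta_0,\theta_0]$.

We also take $\rho$ small enough that the disks of radius $\rho$ about the homes are disjoint and lie in the room.

It remains to keep the guards near their homes. Let $k$ be the number of homes. For each home, add $k+1$ small pockets at distinct points of the left wall, with cones containing that home in their interior. Make the cones so thin that any two of them meet only within distance $\rho$ of the home. In a cover by $k$ guards, some guard sees two of these $k+1$ apexes. So there is exactly one guard within $\rho$ of each home. All these properties persist if the vertices move by a sufficiently small $\rho'\le\rho$, and guards within $\rho'$ of their homes cover the new pockets.

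Nothing so far depends on $\theta$, apart from the shifts for constant thresholds, which we perform last. Let $K\ge\max\{10,1/\rho'\}$ be an integer of polynomial length that bounds

- the first and second derivatives of all scores, signals, values and outputs near the intended configuration;
- the derivatives of the inverse coordinate changes at adders, relays and variable guards;
- the reciprocals of the lengths of all nonzero gradients of scores with respect to a vertex, at the intended configuration.

The next lemma may require enlarging $K$, still to polynomial length.

**Lemma 3.4.** *Let $0\le\mu\le a\le K^{-4}$. Suppose the values and horizontal displacements of the variable guards in $p$ are bounded by $a$. Then the guards in the circuit of $p$ can be placed so that its nooks and relay pockets have score at least $\mu/K$, and its output is at least $p-\mu/2$.*

*If the corner of the terminal pocket is set to the threshold $p-\mu$, the terminal score is also at least $\mu/K$. For each score, the points involved are displaced by a vector of length at most $Ka$.*

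*Proof.* Work from the variable guards towards the terminal. Keep each relay at its home height, and position each relay and adder so that every nook inequality has slack $\mu/K_1$. This is possible because each relay has one incoming reading, and the two incoming signals of an adder are coordinates.

By (9) and $S_3=S_1+S_2$, the output equals $p$ minus a fixed linear combination of the slacks. For $K_1$ large enough it is at least $p-\mu/4$. Every signal along the way is, up to these slacks, a partial sum of the signals of $p$. So all displacements are bounded by a multiple of $a$.

Now move each relay vertically by $\mu/K_2$ into the cone of its pocket. For $K_2$ large enough, this costs each nook at most half its slack and costs the output at most $\mu/4$. By (10), the terminal score is a fixed positive multiple of the output minus the threshold. All constants involved have polynomial length. ∎

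We now fix
$$\theta=\min\{\theta_0,K^{-10}\}\qquad\text{and}\qquad r=\theta^2 .$$

*Proof of Proposition 3.1.* Part 1 follows from the formula for $v$ and the choices of $\rho$ and $\theta$.

In a cover by $k$ guards there is one guard near each home, so every output is at most its sum. Each terminal pocket is covered, which gives $p\ge b$ or $s\ge0$. This proves part 2.

For part 3, apply Lemma 3.4 with $\mu=0$ to every circuit. ∎

### 3.4 Moving the Vertices

Call a score *critical* unless it is the terminal score of a switch circuit. Apart from input vertices, each vertex $V$ occurs in at most one critical score $F$.

At the intended configuration, the gradient of $F$ with respect to $V$ is nonzero. It is normal to a Pythagorean line: to $AB$ if $V$ is one of the back vertices $A,B$ of a nook, and to the sight line through $V$ otherwise. Indeed, moving $V$ along that line does not change $F$, while moving it across the line changes $F$ to first order. So the unit vector $n_V$ in the direction of the gradient is rational.

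We center the disk of $V$ at $V+rn_V$, after the shift for a constant threshold if there is one. Then $V$ lies on the boundary of its disk, and every point $V+e_V$ of the disk satisfies
$$\langle e_V,n_V\rangle\ge\frac{|e_V|^2}{2r}.\tag{11}$$
The disk of an input vertex $P$ is centered at $P+(0,r)$. All other disks are centered at their vertices. Every disk has radius $r$, so all realizations are simple.

The following lemma shows that a perturbed notch has one bad scale.

**Lemma 3.5.** *Let $F$ be a critical score, and let $X$ be a configuration of its points within $Ka$ of the intended one, where $a\le\sqrt\theta$. Let $e$ be a displacement of its vertices satisfying (11), and put $h=|e|/(4rK^3)$. Then*
$$F(X+e)\ge\begin{cases}F(X)&\text{if }h>a,\\ F(X)-ah/(10K)&\text{if }h\le a.\end{cases}$$

*Proof.* Let $\eta=|e|$. By (11), the derivative of $F$ along $e$ at the intended configuration is at least $\eta^2/(2rK)$. On the segment from $X$ to $X+e$, the gradient differs from its intended value by at most $K(Ka+\eta)$. Hence
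$$F(X+e)-F(X)\ \ge\ \frac{\eta^2}{2rK}-K(Ka+\eta)\eta\ \ge\ \frac{\eta^2}{4rK}-K^2a\eta\ =\ K^2\eta\,(h-a).$$
This is non-negative if $h>a$. It is always at least $-4rK^5ah\ge-ah/(10K)$. ∎

*Proof of Proposition 3.2.* **Suppose the program is tolerant**, and fix a realization.

If an input vertex is displaced by $(t,t')$, then $t'\ge0$, and we give its input the value $\Lambda t$. For a constraint with sum $p$, let $H$ consist of the numbers $h$ from Lemma 3.5, one for each notch in the circuit of $p$. In computing $h$ we take $e_V=0$ at input vertices. Then $|H|\le72|p|$, and $H$ depends only on the realization.

Tolerance gives a safe assignment. Place the variable guards accordingly, with no horizontal displacement. Circuits share no other guards, so we can treat the constraints separately.

Place every switch circuit using Lemma 3.4 with $a=\sqrt\theta$ and $\mu=\theta$. Its nooks and relay pockets have score at least $\theta/K$. Perturbing the vertices changes a score by at most $8Kr<\theta/K$, so they are covered.

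If $s\ge\theta$, the same estimate shows that the switch circuit covers the terminal pocket. We then place the circuit of $p$ in the same way, and the constraint is dealt with.

Otherwise (1) holds for some $a$. Let
$$\mu=\frac a{10}\max\{h\in H\cup\{0\}:h\le a\},$$
so that $p-\mu\ge b$. Place the circuit of $p$ using Lemma 3.4. By Lemma 3.5, the perturbation costs each score at most $\mu/K$. So the nooks and relay pockets are covered.

The terminal score would also be non-negative if its corner $P$ stood at the position for threshold $p-\mu$, displaced by $e_P$. The actual corner is obtained from that position by moving horizontally in direction $-\sigma$, since $b\le p-\mu$, and, for an input vertex, upwards by $t'$. The gradient of the score with respect to $P$ is close to a positive multiple of $(-4\sigma/5,3/5)$. So neither move decreases the score, and the terminal pocket is covered.

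**Now suppose the program is $\theta_0$-refutable.** Leave all vertices other than input vertices at their precise positions. For each refuting input $u$, let $t=u/\Lambda$ and displace its input vertex by $(t,t^2/r)$. This point lies in the disk because $|t|\le r$.

The two lines from this vertex to the neighboring apexes have slopes of absolute value less than $1$. They therefore meet the wall at displacements within $t^2/r$ of $t$. By (10), the two thresholds differ from $u$ and $-u$ by at most
$$\Lambda t^2/r\ \le\ u^2/\theta^2\ \le\ |u|^{3/2}.$$
All other notches are precise. As in Proposition 3.1, a cover by $k$ guards would give an assignment in $[-\theta_0,\theta_0]$ satisfying the program with lowered thresholds. No such assignment exists. ∎

## 4 Complete Guarding Problems

We saw membership in the introduction, so only hardness remains.

*Proof of Theorem 1.1.* Start with $\Phi$ as in Lemma 2.1, apply Propositions 2.2 and 3.2, and scale the result by $\theta^{-2}$. We obtain an imprecise polygon whose realizations are all simple. Each of them can be covered by $k$ guards if and only if $\Phi$ is true. ∎

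*Proof of Theorem 1.2.* Take the program from Proposition 2.2. Turn each input $u$ into a variable by rewriting $p\ge\pm u$ as $p\mp u\ge0$, and apply Proposition 3.1. The adversary gets the disks of radius $\theta^2$ about the homes of these new variables. We allow one further guard for each remaining home.

By part 1 of Proposition 3.1, the adversary can produce every value in $[-\theta^4,\theta^4]$, and only values in $[-\sqrt\theta,\sqrt\theta]$. If $\Phi$ is true, tolerance with empty fault sets and part 3 show that every choice extends to a cover. If $\Phi$ is false, the refuting inputs do not extend, by part 2. Scaling turns the disks into unit disks. ∎

*Proof of Theorem 1.4.* Take a sentence as in (B), and rewrite its matrix as a diagonal system. The new variables range over $[-1,1]$ and join the last block. By homogeneity we may scale all variables by $\theta$.

We write a program that expresses the scaled system exactly, using two inequalities for each equation. It contains $z_0=\theta$, the bounds $z_0\pm z_i\ge0$ for $i\geq1$, and the linear equations. For each $i$, add variables with
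$$z_i'=-z_i,\qquad 2w_i=q(z_i)+q(z_i').$$
Then $w_i=z_i^2/(1-z_i^2)$, so $z_i^2=w_i-q(w_i)$. This lets us write the quadratic equations as well.

Apply Proposition 3.1. For each variable of the original sentence, take the open disk whose vertical diameter passes through its home and spans the values $(-\theta,\theta)$. Assign that disk to the round of the variable's quantifier block. Assign the open disks of radius $\rho$ about all other homes to the last round.

By parts 2 and 3, the positions of the quantified variable guards can be completed to a cover exactly if their values, divided by $\theta$, satisfy the matrix. So the last player wins if and only if the sentence is true. ∎

**Remark 4.1.** Whenever we showed that guards fail to cover a polygon, we found an unseen apex or an unseen point on the back of a nook. All three hardness results therefore persist if only the boundary has to be covered.

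## 5 Conclusion and Open Problems

Table 1 collects the results.

**Table 1.** Art gallery problems in simple polygons.

| Variant | Complexity | Reference |
|---|---|---|
| no adversary | ∃ℝ-complete | [1] |
| imprecise vertices | ∀∃ℝ-complete | Theorem 1.1 |
| universal extension | ∀∃ℝ-complete | Theorem 1.2 |
| imprecise guards ($k$ in unary) | in ∃ℝ | Theorem 1.3 |
| $\ell$ rounds | complete for level $\ell$ | Theorem 1.4 |

For imprecise guards we proved only the upper bound. Is that problem ∃ℝ-hard?

The disks in Theorem 1.1 may be exponentially small compared to the polygon. Does hardness persist if their centers lie on a grid of polynomial size?

Proposition 2.2 does not mention polygons, and Lemma 3.5 uses only the smoothness of the gadgets and the curvature of the disks. This makes imprecise versions of packing and linkage problems natural next targets.

The conjecture that area universality is ∀∃ℝ-complete [6] remains open. There, too, the adversary controls every number in the instance. But the areas are not confined to a small curved region, and we have no substitute for inequality (11).

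Finally, the problems in Theorem 1.4 have their alternations built in. Is there a problem about polygons, not phrased as a game, that is complete for the third level?
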